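\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\textbf{Absence of embedded eigenvalues and convergence of scattering for high contrast periodic media with a defect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral bands of a divergence form operator $A_\e$ in $\R^n$, $n\ge2$, which describes an $\e$-periodic double porosity medium with a bounded defect. We prove that the defect creates no eigenvalues inside the bands, and that the spectrum there is purely absolutely continuous, except possibly within distance $O(\e^2)$ of the resonances of a single inclusion. The result holds for fixed $\e$ and uniformly over all dilations of the defect. It requires neither symmetry of the cell nor unique continuation for the periodic operator, and it applies also to every periodic medium with measurable uniformly elliptic coefficients at low frequency. The main tool is a Carleman estimate for periodic operators whose weight may grow exponentially on the scale of the period. We then prove a limiting absorption principle uniform in $\e$, and show that the generalized eigenfunctions and scattering amplitudes converge to those of the two-scale limit operator. Consequently, homogenization of waves in the bands is valid locally in space and uniformly for all times.
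\end{abstract}

\section{Introduction}

We consider an $\e$-periodic array of soft inclusions in a stiff matrix, with contrast of order $\e^2$, in which a bounded region is filled by a third material. Without the defect, Zhikov \cite{Z1,Z2} showed that the spectrum converges to the band-gap spectrum of a two-scale operator. With the defect, the gaps are well understood. Kamotski and Smyshlyaev \cite{KS} constructed localized modes there, and Cherdantsev \cite{Ch} proved that these decay uniformly in $\e$ and correspond one-to-one to the modes of a limit operator $A_0$. See \cite{CCV} for random media.

The present paper is about the bands, for which \cite{Ch} leaves two questions open. The first (footnotes 1 and 3 there) is whether the defect can create eigenvalues embedded in the bands. The second (the closing remark there) is a conjectured description of the continuous spectrum of $A_0$, together with the convergence of the generalized eigenfunctions.

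The first question belongs to a long-standing problem, surveyed in \cite{Ku}. For Schr\"odinger operators, Kuchment and Vainberg \cite{KV} reduced it to the irreducibility of the complex Fermi variety, and solved it for separable potentials in dimensions two and three. Liu proved this irreducibility for discrete Schr\"odinger operators \cite{L1}, and recently that of the Bloch variety for continuous ones \cite{L2}. On graphs embedded eigenvalues do occur \cite{Sh}, also in the homogenization regime \cite{CS}. The irreducibility approach needs control of the Fermi variety at infinity, which is not available for discontinuous coefficients when $n\ge3$. For such coefficients even the absence of eigenvalues of the periodic operator is not known in general. The result of Friedlander \cite{Fr} assumes a reflection symmetry, and Filonov \cite{Fi} gave a counterexample with non-Lipschitz coefficients. The closest result known to us is due to Armstrong, Kuusi and Smart \cite{AKS}: a periodic operator with measurable coefficients and no defect has no eigenvalues near the bottom of its spectrum.

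As for the second question, the operator norm estimates of high contrast homogenization \cite{CC,CKS} concern spectral parameters off the spectrum. The limiting absorption principles of \cite{GN,Ma} concern a fixed periodic operator and give no uniformity in $\e$.

We answer the first question in the negative, in every dimension, outside windows of width $O(\e^2)$ around the resonances (Theorem \ref{main1}). The statement is not asymptotic. The medium is fixed and the defect may be arbitrarily many wavelengths across, so no compactness argument is available. We answer the second question in the open bands (Theorem \ref{main2}). We do not treat the windows themselves, which contain the upper ends of the bands and the degenerate bands. There the waves vary on the scale of a single cell and our method does not apply.

Our proof uses the Fermi variety only near the origin. A local form of the division argument of \cite{KV} shows that an embedded eigenfunction decays exponentially on the scale of the period, far from the defect. A Carleman estimate carries this decay up to the interface. The eigenfunction then solves a Helmholtz equation with sources in a layer a few cells thick, and we show that such a layer cannot sustain itself. The Carleman estimate combines the commutator method \cite[Ch.~28]{Ho} with a reduction to the lowest Bloch mode in the spirit of \cite{BS}. It is an analogue of the discrete estimates in \cite{BHL}, and is related to the three-ball theorem of \cite{AKS}. It allows the convexity of the weight to concentrate near the interface, and this is what gives windows of width $O(\e^2)$ without logarithmic loss. The limiting absorption principle follows the compactness scheme of Eidus \cite{Ei}.

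Section \ref{s2} states the results. In Section \ref{s3} we eliminate the inclusions and describe the Bloch symbol. Section \ref{s4} excludes embedded eigenvalues, using the Carleman estimate proved in Section \ref{s5}. Sections \ref{s6} and \ref{s7} treat limiting absorption and scattering.

\section{Notation, the limit problem and the main results}\label{s2}

Let $n\ge2$ and $Q=(0,1)^n$. Let $Q_0\Subset Q$ be a smooth domain such that $Q_1=Q\setminus\overline Q_0$ is connected. We allow $Q_0=\emptyset$. Let $\Omega_2$ be a bounded smooth domain such that $\Omega_1=\R^n\setminus\overline\Omega_2$ is connected. The defect is $s\Omega_2$, where $s>0$ is arbitrary.

For $0<\e\le1$ consider the sets $\e(Q_0+m)$, $m\in\mathbb Z^n$. Those contained in $s\Omega_1$ form $\Omega_0^\e$, those meeting $\partial(s\Omega_2)$ form $\widetilde\Omega_0^\e$, and the others are discarded. The retained sets are called \emph{inclusions}. Let $A_\e=-\nabla\cdot a\nabla$ be the self-adjoint operator in $L^2(\R^n)$ with
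\[
a=\begin{cases}
a_0\e^2&\text{in }\Omega_0^\e,\\
\widetilde a_0(x,\e)&\text{in }\widetilde\Omega_0^\e,\\
a_1(x/\e)&\text{in the rest of }s\Omega_1,\\
a_2&\text{in the rest of }s\Omega_2 .
\end{cases}
\]
Here $a_0,a_2$ are positive constants, and $a_1$ is a periodic, bounded, measurable, uniformly positive real symmetric matrix. Either $\widetilde a_0=a_0\e^2$, or $\widetilde a_0$ is a measurable function between two fixed positive multiples of $\e^{2-\theta}$, with $\theta\in(0,2]$. The setting of \cite{Ch} is the case of $s=1$ and constant scalar $a_1$.

A hat marks objects of the medium without defect. We have $\sigma_{\rm ess}(A_\e)=\sigma(\widehat A_\e)$, see \cite{FK}.

Let $T$ be the Dirichlet operator $-a_0\Delta$ in $Q_0$. Let $T_\e$ be the direct sum of the Dirichlet operators $-\nabla\cdot a\nabla$ in all the inclusions. Their resolvents are extended by zero. In any bounded interval $\sigma(T_\e)$ coincides with $\sigma(T)$ once $\e$ is small. Put
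\begin{equation}\label{eta}
S_z=1+z(T_\e-z)^{-1},\qquad
\eta=\eta(z)=\e^2\Big(1+|z|+\frac{|z|^2}{\dist(z,\sigma(T_\e))}\Big).
\end{equation}

\begin{theorem}\label{main1}
There is $\delta>0$, depending on $Q_0$, $\Omega_2$ and the coefficient bounds but not on $\e$ or $s$, such that $A_\e$ has no eigenvalues in
\[
\Sigma_\e=\{\lambda\in\operatorname{int}\sigma(\widehat A_\e):\ \eta(\lambda)<\delta\}.
\]
Moreover, the spectrum of $A_\e$ in $\Sigma_\e$ is purely absolutely continuous.
\end{theorem}

Thus, for any $\Lambda$ and all small $\e$, an eigenvalue below $\Lambda$ in the interior of the essential spectrum must lie within $C_\Lambda\e^2$ of $\sigma(T)$. The case $Q_0=\emptyset$ gives, after rescaling, the following extension of the result of \cite{AKS}.

\begin{corollary}
Given $a_1$, $a_2$ and $\Omega_2$, there is $\lambda_0>0$ with the following property. For every $R>0$, the operator with coefficient $a_2$ in $R\Omega_2$ and $a_1(y)$ elsewhere has purely absolutely continuous spectrum in $(0,\lambda_0)$.
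\end{corollary}

We now take $s=1$ and recall the limit problem. Define
\begin{gather*}
\Ah\xi\cdot\xi=\inf_{w\in H^1_{\rm per}}\int_{Q_1}a_1(\xi+\nabla w)\cdot(\xi+\nabla w),\\
b_z=(T-z)^{-1}1,\qquad \beta(z)=z+z^2\int_Qb_z .
\end{gather*}
Let $(a^0,\beta^0)$ equal $(\Ah,\beta(z))$ in $\Omega_1$ and $(a_2,z)$ in $\Omega_2$. For $\Im z>0$ let $G^0_z$ be the inverse of
\begin{equation}\label{L0}
L^0_z=-\nabla\cdot a^0\nabla-\beta^0 .
\end{equation}
The operator $A_0$ of \cite{Ch} acts in the subspace $L^2(\R^n)+L^2(\Omega_1;L^2(Q_0))$ of $L^2(\R^n\times Q)$. On functions $u_0(x)+v(x,y)$ it is generated by the form $\int a^0\nabla u_0\cdot\nabla u_0+a_0\iint|\nabla_yv|^2$. Solving first for $v$ gives
\begin{equation}\label{res0}
(A_0-z)^{-1}f=(T-z)^{-1}f+S^0_z\,G_z^0\int_QS^0_zf\,dy,\qquad S_z^0=1+z(T-z)^{-1},
\end{equation}
where $(T-z)^{-1}$ acts in $y$, and only for $x\in\Omega_1$.

\begin{theorem}\label{main2}
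Let $s=1$. Let $I$ be a compact interval in $\{\beta>0\}\setminus\sigma(T)$ and let $B$ be a ball. Then $I\subset\Sigma_\e$ for small $\e$, and the following holds.
\begin{enumerate}
\item[(i)] The boundary values $1_B(A_\e-\lambda-i0)^{-1}1_B$ and $1_BG^0_\lambda1_B$ exist in operator norm. They are bounded uniformly in $\lambda\in I$ and small $\e$, and as $\e\to0$
\[
\sup_{\lambda\in I}\big\|1_B\big[(A_\e-\lambda-i0)^{-1}-(T_\e-\lambda)^{-1}-S_\lambda G^0_\lambda S_\lambda\big]1_B\big\|\to0 .
\]
\item[(ii)] For $\lambda\in I$ and $\omega\in S^{n-1}$ let $\xi$ be the positive multiple of $\omega$ with $\Ah\xi\cdot\xi=\beta(\lambda)$. There is a unique solution $w^0$ of $L^0_\lambda w^0=0$ such that $w^0-e^{i\xi\cdot x}$ is outgoing. The spectrum of $A_0$ in $I$ is purely absolutely continuous, and the functions $w^0(x)(1+\lambda1_{\Omega_1}(x)b_\lambda(y))$ form a complete system of generalized eigenfunctions there.
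\item[(iii)] The distorted Bloch waves $\Psi^\e(x;\lambda,\omega)$ form a complete system of generalized eigenfunctions of $A_\e$ in $I$. As $\e\to0$, uniformly in $\lambda$ and $\omega$,
\[
\big\|\Psi^\e-w^0\big(1+\lambda1_{\Omega_0^\e}b_\lambda(\cdot/\e)\big)\big\|_{L^2(B)}\to0 .
\]
The scattering amplitudes of $A_\e$ converge uniformly to those of \eqref{L0}.
\item[(iv)] As $\e\to0$,
\[
\sup_{t\in\R}\Big\|1_B\Big[e^{it\sqrt{A_\e}}1_I(A_\e)-\frac1\pi\int_Ie^{it\sqrt\lambda}S_\lambda(\Im G^0_\lambda)S_\lambda\,d\lambda\Big]1_B\Big\|\to0 .
\]
\end{enumerate}
\end{theorem}

Outgoing solutions are defined in Section \ref{s6}. Distorted waves, amplitudes and completeness are defined in Section \ref{s7}.

\section{Elimination of the inclusions and the Bloch symbol}\label{s3}

In Sections \ref{s3}--\ref{s5} we use the variable $y=x/\e$. The cells then have unit size, $\e^2A_\e=-\nabla\cdot a\nabla$, and the defect is $R\Omega_2$ with $R=s/\e$. Constants $c,C$ do not depend on $\e$, $R$ or $z$. All pairings are bilinear, and $[u]=(|u|^2+|\nabla u|^2)^{1/2}$.

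Let $\X$ be the space of $u\in H^1(\R^n)$ with $\nabla\cdot a\nabla u=0$ in every inclusion. We write $\|\cdot\|_1$ for its norm and $\|\cdot\|_*$ for the dual norm. For $U\in H^1$, let $\widetilde U\in\X$ be the function equal to $U$ outside the inclusions. The ratio $\sup a/\inf a$ is bounded on each inclusion. By the extension lemma \cite[\S3.1]{JKO}, the norms of $u\in\X$ in $H^1$ and of $\nabla u$ in $L^2$ over a cell are therefore controlled by the same norms over the cell without its inclusion. In particular, the form $\int a\nabla u\cdot\nabla\bar u$ dominates $c\|\nabla u\|^2$ on $\X$, cell by cell.

For $z\notin\sigma(T_\e)$ define $L=L_z:\X\to\X^*$ by
\begin{equation}\label{L}
\langle Lu,w\rangle=\int a\nabla u\cdot\nabla w-\e^2z\int(S_zu)\,w .
\end{equation}
The operator $\e^2zS_z$ acts cell by cell and has norm at most $\eta$. Testing separately with $\X$ and with $H^1_0$ of the inclusions, we see that $(A_\e-z)U=f$ is equivalent to
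\begin{equation}\label{elim}
U=S_zu+(T_\e-z)^{-1}f,\qquad Lu=\e^2S_zf,\qquad u=\widetilde U .
\end{equation}

We need multipliers that are constant on the inclusions. Take $\chi_0\in C_c^\infty(Q)$ equal to one near $\overline Q_0$, and put
\[
\phi(y)=y-\sum_m\chi_0(y-m)(y-m),\qquad g^\sharp=g\circ\phi .
\]
Then $\phi(y+m)=\phi(y)+m$, $\phi=m$ near $\overline Q_0+m$, and we may assume $|\phi(y)-y|\le\sqrt n$. Multiplication by $g^\sharp$ preserves $\X$ and commutes with $S_z$, so
\begin{equation}\label{comm}
\langle[L,g^\sharp]u,w\rangle=\int a\nabla g^\sharp\cdot(u\nabla w-w\nabla u).
\end{equation}

For the periodic medium we use the Floquet transform in the form
\[
\hat u(k,y)=\sum_me^{-ik\cdot\phi(y+m)}u(y+m),\qquad
u=(2\pi)^{-n}\int_{[-\pi,\pi)^n}e^{ik\cdot\phi}\hat u(k)\,dk .
\]
It takes values in the space $\Y$ of periodic $H^1$ functions harmonic in $Q_0$, and it turns multiplication by $\phi$ into $i\nabla_k$. For functionals we set $\hat f(k)(w)=\langle f,e^{-ik\cdot\phi}w\rangle$. Define the matrix $J$ by $\nabla(k\cdot\phi)=Jk$. The fibres of $\widehat L$ are the forms on $\Y$
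\begin{multline*}
L(k)(u,w)=\int_{Q_1}a_1(\nabla+iJk)u\cdot(\nabla-iJk)w\\
+\e^2\Big(a_0\int_{Q_0}\nabla u\cdot\nabla w-z\int_Q(S_zu)w\Big).
\end{multline*}
The second line does not depend on $k$ and has norm $O(\eta)$. Also $L(k)(u,w)=L(-k)(w,u)$. Let $\Y_0\subset\Y$ consist of the functions with zero mean over $Q$.

\begin{lemma}\label{symbol}
There are $\rho>3\rho_1>3\tau_0>0$ and $\delta_0>0$ such that the following holds for $\eta<\delta_0$, with uniform bounds.
\begin{enumerate}
\item[(i)] For complex $|k|<\rho$ there are bounded holomorphic functions $\psi(k)\in1+\Y_0$, $E(k):\Y^*\to\Y_0$ and $p(k)\in\mathbb C$ such that $L(k)u=f$ if and only if
\[
u=\alpha\psi(k)+E(k)f,\qquad p(k)\alpha=f(\psi(-k)).
\]
We have $\psi=1+O(|k|+\eta)$ and $\partial_jp=(\partial_jL(k))(\psi(k),\psi(-k))$. Moreover,
\begin{equation}\label{p}
p(k)=-\mu+\Ah k\cdot k+O\big((\eta+|k|^2)|k|^2\big),\qquad \mu=\e^2\beta(z)+O(\eta^2),
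\end{equation}
and this expansion may be differentiated in $k$.
\item[(ii)] $L(k)$ is invertible when $\Re k\in[-\pi,\pi]^n$, $|\Re k|\ge\rho_1$ and $|\Im k|\le\tau_0$.
\item[(iii)] For real $k$ and $z$, $p$ is real and $\partial_zp<0$. A real $z$ lies in $\operatorname{int}\sigma(\widehat A_\e)$ if and only if $\mu>0$. In that case each ray from the origin meets the real zero set of $p$ exactly once, transversally, in $|k|<\rho_1$.
\item[(iv)] Let $z$ be real and $\mu>0$. If $g$ is holomorphic in $|k|<\rho$ and vanishes on the real zero set of $p$, then $g/p$ is holomorphic in $|k|<3\rho_1$ and is bounded there by $C\sup|g|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The periodic matrix phase is connected. Hence the first line of $L(k)$ is coercive on $\Y$ for real $k\notin2\pi\mathbb Z^n$, and on $\Y_0$ for $k=0$. By perturbation, $L(k)$ is invertible on $\Y_0$ for small $|k|$ and $\eta$; call the inverse $E(k)$. Perturbation also gives (ii), for any $\rho_1$, once $\tau_0$ and $\delta_0$ are small.

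Define $\psi(k)\in1+\Y_0$ by $L(k)(\psi(k),\Y_0)=0$, and put
\[
p(k)=L(k)(\psi(k),1)=L(k)(\psi(k),\psi(-k)).
\]
Testing with $\Y_0$ and with $\psi(-k)$ gives the equivalence in (i). The derivatives of $\psi$ lie in $\Y_0$, which gives the formula for $\partial_jp$. The function $p$ is even. If the second line of $L(k)$ is dropped, the definition of $\Ah$ gives $p=\Ah k\cdot k+O(|k|^4)$, because $Jk-k$ is a periodic gradient. Restoring that line changes $p$ by an even holomorphic function of size $O(\eta)$. Since $\psi(0)=1+O(\eta)$, we have $p(0)=-\e^2\beta(z)+O(\eta^2)$. This proves \eqref{p}.

For real $k,z$ we have $\psi(-k)=\overline{\psi(k)}$. As $\partial_z(zS_z)=S_z^2$, we get $\partial_zp=-\e^2\int_Q|S_z\psi|^2<0$. By \eqref{p}, $p$ increases along rays, with nonzero derivative for $k\ne0$. Real zeros therefore exist exactly when $\mu\ge0$, and they have size $O(\eta^{1/2})$. Since $\mu$ increases strictly with $z$, (iii) follows from \eqref{elim} and (ii).

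For (iv), write $p(k)+\mu=M(k)k\cdot k$ by Taylor's formula, with $M$ symmetric and close to $\Ah$. The map $w=M(k)^{1/2}k$ is biholomorphic, preserves real points, and turns $p$ into $w\cdot w-\mu$. Its image contains a fixed ball $|w|<2r$. In that ball the quadric $w\cdot w=\mu$ is smooth. It is also connected: its points are $w=v+iv'$ with $v\cdot v'=0$ and $|v|^2=\mu+|v'|^2$, so it retracts onto the real sphere, and $n\ge2$. This sphere is a real form of the quadric, so $g$ vanishes on the whole quadric, and $g/p$ is holomorphic. Finally, if $|w_1|=r$, $|(w_2,\dots,w_n)|\le r/2$ and $\mu\le r^2/4$, then $|w\cdot w-\mu|\ge r^2/2$. The maximum principle in $w_1$ gives the bound for $|w|\le r/2$, and we choose $\rho_1$ accordingly.
\end{proof}

\section{Absence of embedded eigenvalues}\label{s4}

The following Carleman estimate is proved in the next section. In it we may decrease the constant $\tau_0$ of Lemma \ref{symbol}.

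\begin{lemma}\label{carl}
There is $c_0>0$ such that for each $\tau_1\in(0,\tau_0)$ there are $\delta_1,C>0$ with the following property. Let $\eta\le\delta_1$, and let $u\in\widehat\X$ have compact support. Let $\varphi$ and $\gamma>0$ be smooth real functions, and put $\nu=\nabla\varphi/|\nabla\varphi|$. Suppose that on every ball $B(y,(\delta_1\gamma(y))^{-1/2})$, $y\in\operatorname{supp}u$,
\begin{equation}\label{weight}
\begin{gathered}
\tau_1\le|\nabla\varphi|\le\tau_0,\qquad |\nabla^2\varphi-\gamma\,\nu\otimes\nu|\le c_0\gamma,\\
\gamma\le\delta_1,\qquad |\nabla\gamma|+|\nabla^3\varphi|\le\delta_1\gamma^{3/2}.
\end{gathered}
\end{equation}
Then
\[
\big\|\gamma^{1/2}e^{\varphi}[u]\big\|_{L^2}\le C\big\|e^{\varphi^\sharp}\widehat Lu\big\|_* .
\]
\end{lemma}

Let $d$ be the signed distance to $\partial(R\Omega_2)$, positive outside the defect.

\begin{corollary}\label{collar}
There is $d_0>0$ such that, for each $t\in(0,\tau_0/7)$, small $\eta$ and large $R$, there is a function $F$ with $F(0)=0$ and $t\le F'\le7t$ for which
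\[
\big\|(1+|d|)^{-1}e^{F(d)}[u]\big\|_{L^2}\le C\big\|e^{F(d)^\sharp}\widehat Lu\big\|_*
\]
whenever $u\in\widehat\X$ is supported in $\{|d|\le d_0R\}$. The constant $C$ and the thresholds for $\eta$ and $R$ depend on $t$.
\end{corollary}

\begin{proof}
For small $d_0$ we have $|\nabla^2d|\le C/R$ and $|\nabla^3d|\le C/R^2$ on $\{|d|\le2d_0R\}$. Take $\varphi=F(d)$, where
\[
F'(0)=4t,\qquad F''=\gamma=t\Big(\frac M{M^2+d^2}+\frac\Gamma R\Big).
\]
Choose $\Gamma$ large and then $d_0\le1/(2\Gamma)$, both independently of $t$. Then $t\le F'\le7t$, and $|F'\nabla^2d|\le c_0\gamma$. This gives the first line of \eqref{weight}. Next, $|F'''|\le2(tM)^{-1/2}\gamma^{3/2}$ and $\gamma\ge t\Gamma/R$. So the second line holds if $M$ and then $R$ are large. The balls in Lemma \ref{carl} have radius $O(\sqrt R)$, and $\gamma^{1/2}\ge c(1+|d|)^{-1}$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main1}]
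Let $U$ be a real eigenfunction with eigenvalue $\lambda\in\operatorname{int}\sigma(\widehat A_\e)$, and let $\eta$ be small. Put $u=\widetilde U$. By \eqref{elim}, $U=S_\lambda u$ and $Lu=0$. We normalize $\|u\|_1=1$ and seek a contradiction.

Put $d_1=10\sqrt n$. The medium is periodic in $\{d>2\sqrt n\}$, and all cells containing an inclusion lie in $\{d>-d_1/2\}$. In Steps 2--5 the number $R$ is large.

\medskip\noindent\textbf{Step 1. Decay at infinity.}
Let $\chi$ vanish on $\{d\le d_1\}$, equal one outside a ball of radius $C(1+R)$, and have bounded gradient. By \eqref{comm}, $f=\widehat L(\chi^\sharp u)$ is supported in a ball of such radius, and $\|f\|_*\le C$. Hence $\hat f$ is entire, and $\|\hat f(k)\|\le e^{C(1+R)}$ for $|\Im k|\le\rho$.

Put $g(k)=\hat f(k)(\psi(-k))$. The transform of $\chi^\sharp u$ is square integrable, so $g/p$ is square integrable near the origin by Lemma \ref{symbol}(i). Since the real zeros of $p$ are simple, $g$ vanishes on them. By parts (ii) and (iv) of that lemma, the transform of $\chi^\sharp u$ extends holomorphically to $|\Im k|\le\tau_0$, with bound $e^{C(1+R)}$. Shifting the contour in the inversion formula and using Parseval's identity, we get
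\begin{equation}\label{far}
\big\|e^{c|y|}[u]\big\|_{L^2}\le e^{C(1+R)} .
\end{equation}

\medskip\noindent\textbf{Step 2. Smallness away from the defect.}
Say that $u$ is \emph{small} on $D\subset\Omega_1$ if $\|u\|_{H^1(RD)}\le e^{-cR}$ for small $\eta$ and large $R$. Here $c$ and the two thresholds may depend on $D$. By \eqref{far}, $u$ is small outside some ball.

Suppose that $u$ is small on $B(x_0,r)$, with constant $c$, and that $B(x_0,5r)\Subset\Omega_1$. Put $\varrho=|y/R-x_0|$ and
\[
\varphi=Rt\,e^{-\Gamma\varrho},\qquad \gamma=R^{-1}t\Gamma^2e^{-\Gamma\varrho},\qquad
\Gamma=\frac4{c_0r},\qquad t=\min\Big(\frac{\tau_0}\Gamma,\frac c2\Big).
\]
Then \eqref{weight} holds on $\{r/4\le\varrho\le5r\}$ for large $R$, with some fixed $\tau_1$. Apply Lemma \ref{carl} to $\chi^\sharp u$, where $\chi$ is supported in $\{r/2\le\varrho\le4r\}$ and equals one on $\{3r/4\le\varrho\le3r\}$. By \eqref{comm},
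\[
R^{-1/2}\exp\big(Rte^{-2\Gamma r}\big)\|u\|_{H^1(r<\varrho<2r)}
\le C\Big(e^{(t-c)R}+\exp\big(Rte^{-3\Gamma r}\big)\Big).
\]
Thus $u$ is small on $B(x_0,2r)$. As $\Omega_1$ is connected, finitely many such steps show that $u$ is small on any compact subset of $\Omega_1$. Together with \eqref{far}, this gives $c_1>0$ such that
\begin{equation}\label{mid}
\big\|e^{c_1d}[u]\big\|_{L^2(d>d_0R/3)}\le e^{-c_1R}.
\end{equation}

\medskip\noindent\textbf{Step 3. Decay up to the interface.}
Put
\[
m=\|u\|_{H^1(|d|<d_1)}+e^{-\sqrt R}.
\]
Fix $t$ with $7td_0\le c_1/2$. Apply Corollary \ref{collar} to $\chi(d)^\sharp u$, where $\chi$ is supported in $[4\sqrt n,\,0.9\,d_0R]$ and equals one on $[8\sqrt n,\,d_0R/2]$. The inner commutator term is at most $Cm$. The outer one is at most $Ce^{-c_1R/2}$, by \eqref{mid}. Using \eqref{mid} once more for $d>d_0R/3$, we obtain
\begin{equation}\label{layer}
\big\|e^{cd}[u]\big\|_{L^2(d>-d_1)}\le Cm .
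\end{equation}
These constants $c$ and $C$ are now fixed. They remain valid when we later decrease $\eta$ or increase $R$.

\medskip\noindent\textbf{Step 4. The gradient inside the defect.}
Let $P=-a_2\Delta-\e^2\lambda$. The equation for $U$ gives, in the whole space,
\[
Pu=\nabla\cdot g+h,\qquad g=a\nabla U-a_2\nabla u,\qquad h=\e^2\lambda(U-u).
\]
Both $g$ and $h$ vanish in $\{d<-d_1/2\}$. In each inclusion $v=U-u$ has zero boundary values and solves $-\nabla\cdot a\nabla v=\e^2\lambda U$. By Poincar\'e's inequality, $\|a\nabla v\|\le C\e^2\lambda\|U\|\le C\eta\|u\|$ there. Likewise $\|h\|\le2\eta\|u\|$ on each cell. Hence, by \eqref{layer},
\begin{equation}\label{gh}
\|e^{cd}g\|_{L^2}\le Cm,\qquad \|e^{cd}h\|_{L^2}\le C\eta m .
\end{equation}

Let $N\ge2d_1$ be large. Assume that $\eta\le N^{-3}$ and that $R$ is large in terms of $N$. Constants below do not depend on $N$. Let $\vartheta_N(y)=N^{-n}\vartheta(y/N)$, where $\vartheta\ge0$ is a radial mollifier supported in $B_{1/2}$, and put $w=\vartheta_N*u$.

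The mean of $e^{-2cd}1_{\{d>-d_1\}}$ over any ball of radius $N$ is at most $C/N$. So the Cauchy--Schwarz inequality and \eqref{gh} give
\begin{equation}\label{gain}
\|Pw\|_{L^2}\le C(N^{-3/2}+\eta N^{-1/2})m\le CN^{-3/2}m .
\end{equation}
Moreover, $Pw=0$ in $\{d<-N\}$. In that region the mean value property for the Helmholtz equation gives $w=\kappa u$, with a constant $\kappa\in[1/2,1]$, because $N^2\e^2\lambda\le1/N$.

We use Corollary \ref{collar} a second time, now for the homogeneous medium ($Q_0=\emptyset$, $a_1=a_2$) in the variable $y/N$. The size of the defect becomes $R/N$ and the spectral parameter becomes $N^2\e^2\lambda$, which is small. Take any admissible $t$ and the corresponding $d_0$. Apply the estimate to $\chi(d)w$, where $\chi$ is supported in $[-d_0R,2N]$ and equals one on $[-d_0R/2,N]$.

The weight is comparable to one on $\{|d|\le2N\}$, and is at most $e^{-cR/N}$ on $\{d\le-d_0R/2\}$. By \eqref{layer}, $\|w\|_{H^1(d>N)}\le Ce^{-cN/2}m$. In the variable $y$ the estimate therefore reads
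\[
\|\nabla w\|_{L^2(-2N<d<-N)}\le C\big(N\|Pw\|_{L^2}+e^{-cN/2}m+e^{-cR/N}\big).
\]
For large $R$ we have $e^{-cR/N}\le N^{-1/2}e^{-\sqrt R}$. With \eqref{gain} we conclude that
\begin{equation}\label{inner}
\|\nabla u\|_{L^2(-2N<d<-N)}\le CN^{-1/2}m .
\end{equation}

\medskip\noindent\textbf{Step 5. The contradiction for large $R$.}
Let $\mathcal E=\|\nabla u\|_{L^2(d>-N)}$. Integrating along normals from the layer $\{|d|<d_1\}$, and using \eqref{layer} and \eqref{inner}, we get
\[
\|u\|_{L^2(d>-2N)}\le C(N^{1/2}m+N\mathcal E).
\]
Test $Lu=0$ with $\chi(d)u$, where $\chi$ rises linearly from $0$ at $-2N$ to $1$ at $-N$. This function belongs to $\X$. We find
\[
\mathcal E^2\le CN^{-3/2}m\,(N^{1/2}m+N\mathcal E)+C\eta\,(Nm^2+N^2\mathcal E^2).
\]
Since $\eta\le N^{-3}$, it follows for large $N$ that $\mathcal E\le CN^{-1/2}m$.

Now integrate along normals from the outside. For a fixed $H\ge d_1$ and large $R$, \eqref{layer} gives
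\[
\|u\|_{H^1(|d|<d_1)}\le C\|u\|_{L^2(H<d<H+1)}+C_H\mathcal E\le\big(Ce^{-cH}+C_HN^{-1/2}\big)m .
\]
Choose $H$ and then $N$ so that the last factor is at most $1/2$. By the definition of $m$, we obtain $m\le2e^{-\sqrt R}$.

It remains to bound $u$ in the whole defect. Let $v=\chi(d)u$, where $\chi=1$ for $d\le-d_1$ and $\chi=0$ for $d\ge-d_1/2$. Then $\|Pv\|_{L^2}\le Cm$. Integration by parts gives, for each $j$,
\[
\int Pv\,(2y_j\partial_jv+v)=2a_2\|\partial_jv\|^2 .
\]
Together with $\|v\|\le CR\|\partial_jv\|$, this yields $\|v\|_{H^1}\le CR^2m$. Hence, by \eqref{layer},
\[
1=\|u\|_1\le CR^2m\le CR^2e^{-\sqrt R}.
\]
This is impossible when $R$ exceeds some $R_0$ and $\eta$ is below a fixed threshold.

\medskip\noindent\textbf{Step 6. Small defects.}
Let $R\le R_0$. By \eqref{far}, the norm of $u$ outside a large fixed ball is as small as we wish. Poincar\'e's inequality then gives $1=\|u\|_1\le C\|\nabla u\|$. On the other hand, testing $Lu=0$ with $u$ gives $\|\nabla u\|^2\le C\eta$. This is impossible for small $\eta$.
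\end{proof}

\begin{remark}
The gain $N^{-1/2}$ in \eqref{inner} comes from the thinness of the layer and from the smallness of $h$, the part of the source that is not in divergence form. Both rely on $\eta$ being small. No exact unique continuation is used in the periodic medium, where it may fail \cite{Fi}.
\end{remark}

\section{Proof of Lemma \ref{carl}}\label{s5}

Put $v=e^{\varphi^\sharp}u$ and $L_\varphi=e^{\varphi^\sharp}\widehat Le^{-\varphi^\sharp}$. Since $|\nabla\varphi|\le\tau_0$, it suffices to prove $\|\gamma^{1/2}[v]\|\le C\|L_\varphi v\|_*$. Let $K$ be a large number. We write $o(\cdot)$ for terms that are small as $\delta_1\to0$ with $K$ and $\tau_1$ fixed.

\medskip\noindent\textbf{Step 1. The local problem.}
We first consider $v$ supported in a ball around a lattice point, which we take to be the origin. Let $\gamma$, $\tau$ and $H$ be the values of $\gamma$, $\nabla\varphi$ and $\nabla^2\varphi$ there. Suppose that $v$ is supported in $\{|\phi|\le r\}$, where $r=K\gamma^{-1/2}$. We claim that, for small $\delta_1$,
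\begin{equation}\label{local}
\|L_\varphi v\|_*\ge c\,\gamma^{1/2}\|v\|_1,
\end{equation}
with $c$ depending on $\tau_1$ but not on $K$. Put $f=L_\varphi v$. We may assume that $\|v\|_1=1$ and $\|f\|_*\le\gamma^{1/2}$.

Conjugation replaces $\nabla$ by $\nabla-J(\nabla\varphi)^\sharp$ on the first argument of the form, and by $\nabla+J(\nabla\varphi)^\sharp$ on the second. On the support of $v$,
\[
(\nabla\varphi)^\sharp=\tau+H\phi+O(\delta_1K^2\gamma^{1/2}),\qquad |H\phi|\le CK\gamma^{1/2}.
\]
Terms quadratic in $H\phi$ are $O(K^2\gamma)$. Moving $H\phi$ through a gradient costs $O(\gamma)$. Hence, in $L^2(dk;\Y^*)$,
\begin{equation}\label{lin}
\hat f=L(k+i\tau)\hat v-\sum_j\partial_jL(k+i\tau)\,(H\nabla_k\hat v)_j+o(\gamma^{1/2}).
\end{equation}
In particular, $\|L(k+i\tau)\hat v\|\le CK\gamma^{1/2}$. Commuting with $\phi_j$ gives also $\|L(k+i\tau)\widehat{\phi_jv}\|\le C(rK\gamma^{1/2}+1)\le CK^2$.

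\medskip\noindent\textbf{Step 2. Reduction to a scalar operator.}
Below $p$ and $\psi$ are evaluated at $k+i\tau$. Let $\alpha(k)$ be the mean of $\hat v(k)$ over $Q$. Apply Lemma \ref{symbol}(i),(ii) to $v$ and to $\phi_jv$. We get
\begin{gather}
\|\hat v\|_{L^2(|k|>\rho_1)}+\|\hat v-\alpha\psi\|_{L^2(|k|<2\rho_1)}+\|p\alpha\|_{L^2(|k|<2\rho_1)}\le CK\gamma^{1/2},\label{ell}\\
\|\nabla_k\hat v-\psi\nabla\alpha\|_{L^2(|k|<2\rho_1)}\le CK^2 .\nonumber
\end{gather}
Test \eqref{lin} with $\psi(-k-i\tau)$ and use the formula for $\partial_jp$. Since $|H|\le C\gamma$, this gives
\[
\|\mathcal P\alpha\|_{L^2(|k|<2\rho_1)}\le C\|f\|_*+o(\gamma^{1/2}),\qquad \mathcal P=p-(H\nabla p)\cdot\nabla_k .
\]
Let $\alpha_1=\zeta\alpha$, where $\zeta$ is a cutoff supported in $\{|k|<2\rho_1\}$ and equal to one on $\{|k|\le\rho_1\}$. The same bound holds for $\mathcal P\alpha_1$, because $[\mathcal P,\zeta]=O(\gamma)$. By \eqref{ell} we have $c\le\|\alpha_1\|\le C$. Also $\|\nabla\alpha_1\|\le Cr$.

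\medskip\noindent\textbf{Step 3. The commutator.}
The operator $[\mathcal P^*,\mathcal P]$ is multiplication by $2H\nabla p\cdot\overline{\nabla p}$, plus a first order operator with coefficients $O(\gamma^2)$. As $\gamma^2r=o(\gamma)$,
\[
\|\mathcal P\alpha_1\|^2\ge\|\mathcal P\alpha_1\|^2-\|\mathcal P^*\alpha_1\|^2
=2\int\big(H\nabla p\cdot\overline{\nabla p}\big)|\alpha_1|^2dk+o(\gamma).
\]
By \eqref{ell}, the set $\{|p|>\tau_1^2\}$ carries only $o(1)$ of the norm of $\alpha_1$, so it contributes $o(\gamma)$.

Consider the remaining set. For small $\delta_1$ we have $|\mu|\le\tau_1^2$, and \eqref{p} gives $|k|\le C|\tau|$. If $\tau_0$ and $\delta_1$ are small, then $\nabla p$ equals $2\Ah(k+i\tau)$ up to a small multiple of $|\tau|$. Hence $|\nabla p|\le C|\tau|$ and $|\nu\cdot\nabla p|\ge c|\tau|$, with constants independent of $\tau_1$. For small $c_0$, \eqref{weight} now gives
\[
H\nabla p\cdot\overline{\nabla p}\ge\gamma\big(|\nu\cdot\nabla p|^2-c_0|\nabla p|^2\big)\ge c\,\gamma\tau_1^2 .
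\]
Thus $\|\mathcal P\alpha_1\|\ge c\tau_1\gamma^{1/2}$, and \eqref{local} follows from Step 2.

\medskip\noindent\textbf{Step 4. Summation.}
By \eqref{weight}, $|\nabla\gamma^{-1/2}|\le\delta_1/2$, so $\gamma$ varies slowly on the scale $K\gamma^{-1/2}$. There is therefore a partition $\sum\chi_j^2=1$ near the support of $v$, with bounded overlap and with the following properties. Each $\chi_j$ is supported in a ball of radius $r_j=K\gamma(y_j)^{-1/2}$ about a point $y_j\in\mathbb Z^n$, and $|\nabla\chi_j|\le C/r_j$.

By duality, $\sum_j\|\chi_j^\sharp f\|_*^2\le C\|f\|_*^2$ for any $f$. Apply \eqref{local} to each $\chi_j^\sharp v$ and use \eqref{comm}. We obtain
\[
\|\gamma^{1/2}[v]\|^2\le C\|L_\varphi v\|_*^2+CK^{-2}\|\gamma^{1/2}[v]\|^2,
\]
with $C$ independent of $K$. We fix $K$ so that the last term is absorbed, and then choose $\delta_1$. \qed

\section{The limiting absorption principle}\label{s6}

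We return to the variable $x$. The norms $\|\cdot\|_1$ and $\|\cdot\|_*$ now refer to $x$, and $L_z$ is given by \eqref{L} without the factor $\e^2$. Multipliers are rescaled too, so that $g^\sharp(x)=g(\e\phi(x/\e))$. With $G_z=L_z^{-1}$ for $\Im z>0$, \eqref{elim} becomes
\begin{equation}\label{res}
(A_\e-z)^{-1}=(T_\e-z)^{-1}+S_zG_zS_z .
\end{equation}
Introduce the rescaled symbol and Bloch waves
\[
P_\e(\xi,z)=\e^{-2}p(\e\xi),\qquad \theta_\xi(x)=e^{i\e\xi\cdot\phi(x/\e)}\psi(\e\xi,x/\e).
\]
We include the value $\e=0$. For it $\X=H^1$, $L_z=L_z^0$, $P_0=\Ah\xi\cdot\xi-\beta(z)$ and $\theta_\xi=e^{i\xi\cdot x}$. Here too $\partial_zP_0<0$.

For $z$ near $I$ we have $\eta=O(\e^2)$. Lemma \ref{symbol} then shows that $I\subset\Sigma_\e$ for small $\e$. It also shows that, as $\e\to0$, $P_\e\to P_0$, while $\theta_\xi$ stays bounded in $H^1_{\rm loc}$ and tends to $e^{i\xi\cdot x}$ in $L^2_{\rm loc}$. All this is locally uniform in $\xi\in\mathbb C^n$.

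We treat two situations together:
\begin{enumerate}
\item[(a)] $\e\ge0$ and $s$ are fixed, and $z$ is near a compact interval in $\Sigma_\e$ (near $I$ if $\e=0$);
\item[(b)] $s=1$, $z\in I$ and $\e\to0$, with all constants independent of $\e$.
\end{enumerate}

\begin{proof}[Proof of the second assertion of Theorem \ref{main1} and of Theorem \ref{main2}(i)]
\leavevmode

\medskip\noindent\textbf{Step 1. The periodic resolvent.}
For compactly supported $F\in\widehat\X^*$, Lemma \ref{symbol} gives
\begin{equation}\label{Ghat}
\widehat G_zF=(2\pi)^{-n}\int\zeta(\xi)\frac{\langle F,\theta_{-\xi}\rangle}{P_\e(\xi,z)}\,\theta_\xi\,d\xi+N_zF .
\end{equation}
Here $\zeta$ is a radial cutoff equal to one on a ball containing the real zeros of $P_\e$. The operator $N_z$ consists of the inverses of the fibres, weighted by $1-\zeta$, and of their inverses on $\Y_0$, weighted by $\zeta$. It is bounded from $\widehat\X^*$ to $\widehat\X$, continuous in $z$, and Hermitian for real $z$.

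In case (b) we take $\zeta$ fixed and equal to one on a large ball. Then $N_z$ is uniformly bounded. Indeed, Poincar\'e's inequality gives $\|\nabla w\|\ge c|\xi|\|w\|$ on the fibre $\xi$, and $\|\nabla w\|\ge c\e^{-1}\|w\|$ on its mean zero part when $\xi$ is bounded. Hence the forms being inverted are uniformly coercive.

On each ray $\xi=r\omega$ the symbol has one simple zero. By Lemma \ref{symbol}(iii) it moves into $\Im r>0$ when $\Im z>0$. Near this zero the numerator in \eqref{Ghat} is holomorphic in $r$, so we may deform the radial contour below it. It follows that $\widehat G_z$ extends continuously to real $z=\lambda$, and that for each ball $B$
\begin{equation}\label{Gbound}
\|\widehat G_zF\|_{H^1(B)}\le C\|F\|_*
\end{equation}
in both cases, provided that $F$ is supported in a fixed ball. Plemelj's formula gives
\begin{equation}\label{Plem}
\Im\langle\overline F,\widehat G_\lambda F\rangle=\frac\pi{(2\pi)^n}\int_{P_\e=0}|\langle F,\theta_{-\xi}\rangle|^2\frac{dS}{|\nabla P_\e|}.
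\end{equation}
If this quantity vanishes, the integrand in \eqref{Ghat} is bounded, and $\widehat G_\lambda F\in H^1(\R^n)$.

\medskip\noindent\textbf{Step 2. Outgoing solutions.}
Fix a smooth real function that vanishes near the defect and equals one near infinity. Let $\chi$ be its $\sharp$-version, or the function itself if $\e=0$. Let $u$ be locally in $\X$ and let $f=L_zu$ have compact support. We call $u$ \emph{outgoing} if
\begin{equation}\label{out}
\chi u=\widehat G_zF,\qquad F=\widehat L_z(\chi u)=\chi f+[L_z,\chi]u .
\end{equation}
This does not depend on $\chi$, since $\widehat G_z\widehat L_zv=v$ for compactly supported $v$. For $\Im z>0$ the function $G_zf$ is outgoing.

Let $B'$ be a large fixed ball containing the supports of $f$ and $1-\chi$ well inside. Caccioppoli's inequality, \eqref{comm} and \eqref{Gbound} show that, for every ball $B$,
\begin{equation}\label{cacc}
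\|F\|_*+\|u\|_{H^1(B)}\le C\big(\|f\|_*+\|u\|_{L^2(B')}\big).
\end{equation}

Let $z=\lambda$ be real. Testing $Lu=f$ with $(1-\chi^2)\bar u$ gives
\[
\Im\langle f,(1-\chi^2)\bar u\rangle=-2\Im\int\chi\bar u\,a\nabla\chi\cdot\nabla u .
\]
By \eqref{comm}, the right-hand side equals $\Im\langle[L,\chi]u,\chi\bar u\rangle$. Therefore
\begin{equation}\label{flux}
\Im\langle\bar f,u\rangle=\Im\langle\overline F,\widehat G_\lambda F\rangle .
\end{equation}
If $f=0$, then $u\in H^1(\R^n)$ by \eqref{Plem}. For $\e>0$ this forces $u=0$, by Section \ref{s4}. For $\e=0$, Rellich's theorem and analyticity give $u=0$ in $\Omega_1$. Then $u$ is a compactly supported solution of $a_2\Delta u+\lambda u=0$ in $\R^n$, and again $u=0$. Thus outgoing solutions are unique.

\medskip\noindent\textbf{Step 3. Fixed $\e$.}
In case (a) we claim that $\|G_zf\|_{L^2(B')}\le C\|f\|_*$ for small $\Im z>0$. Otherwise there are outgoing solutions $u_j$ of norm one in $L^2(B')$, with $f_j\to0$ and $z_j\to\lambda$. By \eqref{cacc}, a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit is a nonzero outgoing solution with $f=0$, which contradicts Step 2.

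The same compactness and uniqueness show that $G_{z_j}f_j$ converges in $L^2_{\rm loc}$ whenever $z_j\to\lambda$ and $f_j\rightharpoonup f$ in $\X^*$, with supports in a fixed ball. The limit is the outgoing solution, which we denote by $G_\lambda f$. Hence $1_BG_z1_B$ is norm continuous in $L^2$ up to the real axis.

By \eqref{res}, the spectral measure of any compactly supported $f\in L^2$ has a continuous density on $\Sigma_\e$. Such $f$ are dense, so Theorem \ref{main1} is proved. By \eqref{res0}, the spectrum of $A_0$ in $I$ is likewise purely absolutely continuous.

\medskip\noindent\textbf{Step 4. Passage to the limit.}
Let $\e_j\to0$ and $\lambda_j\to\lambda$ in $I$, and let $u_j\rightharpoonup u_0$ in $H^1_{\rm loc}$. Suppose that on an open set $L_{\lambda_j}u_j=g_j+o(1)$ in the dual norm, with $g_j\rightharpoonup g$ in $L^2$. Then $L^0_\lambda u_0=g$ on that set.

To see this, test with $\widetilde w$, where $w$ is smooth with compact support. We have $\int a\nabla u_j\cdot\nabla\widetilde w=\int a\nabla u_j\cdot\nabla w$ and $\widetilde w\to w$ in $L^2$. The fluxes $a\nabla u_j$ are bounded in $L^2_{\rm loc}$. They converge weakly to $a_2\nabla u_0$ in $\Omega_2$. They converge weakly to $\Ah\nabla u_0$ in $\Omega_1$, by the standard oscillating test function argument for perforated media (\cite[\S3.1]{JKO}, \cite[\S\S5--6]{Ch}). Finally, $u_j\to u_0$ in $L^2_{\rm loc}$ and $\lambda_jS_{\lambda_j}1\rightharpoonup\beta^0$, so $\lambda_jS_{\lambda_j}u_j\rightharpoonup\beta^0u_0$.

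Suppose now that the $u_j$ are outgoing, with $f_j$ bounded in $\X^*$ and supported in a fixed ball. We show that $u_0$ is outgoing. By \eqref{cacc}, the holomorphic functions $\xi\mapsto\langle F_j,\theta_{-\xi}\rangle$ are locally bounded. Along a subsequence they converge locally uniformly to an entire function $q$. We pass to the limit in \eqref{Ghat} on the deformed contour. The terms $N_{\lambda_j}F_j$ are bounded in $H^1(\R^n)$, so
\[
\chi u_0-(2\pi)^{-n}\int\frac{\zeta q\,e^{i\xi\cdot x}}{P_0-i0}\,d\xi\in L^2(\R^n).
\]
By the first part of this step, $F_0=\widehat L^0_\lambda(\chi u_0)$ has compact support. Let $q_0(\xi)=\langle F_0,e^{-i\xi\cdot x}\rangle$. Taking Fourier transforms, we see that $(q_0-\zeta q)/P_0$ is square integrable. Hence
\begin{equation}\label{amp}
q=q_0\quad\text{on the real ellipsoid }P_0=0 .
\end{equation}
Consequently $\chi u_0-\widehat G^0_\lambda F_0$ belongs to $L^2$. It solves a homogeneous equation with constant coefficients, so it vanishes, as claimed.

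\medskip\noindent\textbf{Step 5. Uniformity.}
In case (b) we claim that
\begin{equation}\label{unif}
\|G_\lambda f\|_{H^1(B)}\le C\|f\|_*
\end{equation}
for $f$ supported in a fixed ball. By \eqref{cacc} it suffices to bound the norm in $L^2(B')$. If this fails, Step 4 produces a nonzero outgoing solution of $L^0_\lambda u_0=0$, contrary to Step 2.

Now let $g_j\rightharpoonup g$ in $L^2(B)$ and $\lambda_j\to\lambda$. By \eqref{unif}, Step 4 and uniqueness, $G_{\lambda_j}g_j\to G^0_\lambda g$ in $L^2(B)$. By Step 3, $G^0_{\lambda_j}g_j$ has the same limit. Hence
\[
\sup_{\lambda\in I}\|1_B(G_\lambda-G^0_\lambda)1_B\|\to0 .
\]
The operators $S_\lambda$ are uniformly bounded and act cell by cell. So \eqref{res} gives Theorem \ref{main2}(i).
\end{proof}

\section{Generalized eigenfunctions and scattering amplitudes}\label{s7}

For $\lambda\in I$ and $\omega\in S^{n-1}$, let $\xi$ be the zero of $P_\e(\cdot,\lambda)$ on the ray through $\omega$. Then $\widehat L_\lambda\theta_\xi=0$. Put
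\[
w_\xi=\chi\theta_\xi-G_\lambda[L_\lambda,\chi]\theta_\xi .
\]
This is the unique solution of $L_\lambda w=0$ for which $w-\chi\theta_\xi$ is outgoing. For $\e=0$ it is the function $w^0$ of Theorem \ref{main2}(ii). For $\e>0$ the \emph{distorted Bloch wave} is $\Psi^\e=S_\lambda w_\xi$. It solves $(A_\e-\lambda)\Psi^\e=0$, by \eqref{elim}.

The \emph{scattering amplitude} from $\omega$ to $\omega'$ is $\langle F,\theta_{-\xi'}\rangle$. Here $F$ corresponds to $w_\xi-\chi\theta_\xi$ by \eqref{out}, and $\xi'$ is the zero on the ray through $\omega'$. Thus it is the coefficient of the radiated Bloch wave $\theta_{\xi'}$ in \eqref{Ghat}. It does not depend on $\chi$.

\begin{proof}[Proof of Theorem \ref{main2}(ii)--(iv)]
\leavevmode

\medskip\noindent\textbf{Step 1. Completeness.}
Let $f\in L^2$ have compact support, let $u=G_\lambda S_\lambda f$, and let $F$ be as in \eqref{out}. The commutator \eqref{comm} is antisymmetric, while $G_\lambda$ and $S_\lambda$ are symmetric. Hence
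\[
\langle F,\theta_\xi\rangle=\langle S_\lambda f,\chi\theta_\xi\rangle-\langle[L,\chi]\theta_\xi,u\rangle
=\langle S_\lambda f,w_\xi\rangle=\int f\,\Psi^\e .
\]
Combine this with \eqref{res}, \eqref{Plem}, \eqref{flux} and Stone's formula, and recall that $P_\e$ is even. For bounded Borel functions $h$ supported in $I$ we obtain
\[
\int\bar f\,h(A_\e)f=(2\pi)^{-n}\int_Ih(\lambda)\int_{P_\e=0}\Big|\int f\,\Psi^\e dx\Big|^2\frac{dS}{|\nabla P_\e|}\,d\lambda .
\]
This Parseval identity is what we mean by completeness. For $A_0$ the same computation applies, with \eqref{res0} in place of \eqref{res}. It gives the generalized eigenfunctions $S^0_\lambda w^0=w^0(1+\lambda1_{\Omega_1}b_\lambda)$, which proves (ii).

\medskip\noindent\textbf{Step 2. Convergence.}
Let $\e_j\to0$, $\lambda_j\to\lambda$ and $\omega_j\to\omega$. The corresponding zeros $\xi_j$ converge to the zero $\xi$ of $P_0$. By \eqref{unif}, the functions $w_{\xi_j}$ are bounded in $H^1_{\rm loc}$. By Step 4 of Section \ref{s6}, any limit $w$ solves $L^0_\lambda w=0$, and $w-\chi e^{i\xi\cdot x}$ is outgoing. Thus $w=w^0$, and $w_{\xi_j}\to w^0$ in $L^2_{\rm loc}$.

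Poincar\'e's inequality on each cell shows that, in $\Omega_0^\e$, the function $S_\lambda w^0$ differs from $w^0(1+\lambda b_\lambda(\cdot/\e))$ by $O(\e)$ in $L^2_{\rm loc}$. The contribution of $\widetilde\Omega_0^\e$ tends to zero with its measure. The amplitudes converge by \eqref{amp}. Since the sequences were arbitrary and the limits are continuous in the parameters, the convergence is uniform. This proves (iii).

\medskip\noindent\textbf{Step 3. All times.}
By Stone's formula and \eqref{res},
\[
1_Be^{it\sqrt{A_\e}}1_I(A_\e)1_B=\frac1\pi\int_Ie^{it\sqrt\lambda}\,1_BS_\lambda(\Im G_\lambda)S_\lambda1_B\,d\lambda .
\]
By Step 5 of Section \ref{s6}, replacing $G_\lambda$ by $G^0_\lambda$ changes the integrand by $o(1)$ in norm, uniformly in $\lambda$ and $t$. This proves (iv).
\end{proof}

\begin{remark}
Theorem \ref{main2}(ii) confirms, in the open bands, the form of the eigenfunctions of the continuous spectrum conjectured in \cite{Ch}. We make no claim at the band edges or where $\eta\ge\delta$. The threshold $\delta$ depends on the shape of the defect, and the convergence in Theorem \ref{main2} is obtained without a rate.
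\end{remark}

\end{document}
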